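# Modular data of affine and lattice orbifolds for an arbitrary finite gauge group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be the tensor product of an even lattice vertex algebra and simple affine vertex algebras of positive integer levels. We compute the modular matrices $S$ and $T$, and hence the fusion rules, of the orbifold $V^\Gamma$ for every finite group $\Gamma$ of automorphisms of $V$. The main step is a pair of finite formulae, one affine and one for lattices, for the modular inversion of the trace functions of any two commuting automorphisms. This removes the three restrictions in the theorem of Kac and Todorov: outer automorphisms, exceptional subgroups and fixed points of the centre are all allowed.

## Contents

0. Introduction
1. Chiral algebras and twisted trace functions
2. Twisted modules and their traces
3. Modular transformations
4. Orbifolds
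5. Examples

Appendix A. The twisted Weyl vector

Appendix B. Inversion of a cotangent series

References

## 0. Introduction

A finite group $\Gamma$ of automorphisms of a rational chiral algebra $V$ defines a second chiral algebra, the orbifold $V^\Gamma$. To solve this model one must list its irreducible modules and find the action of $SL_2(\mathbb Z)$ on their trace functions. Kac and Todorov [KT] studied the problem for
$$V=V_L\otimes V_k(\mathfrak g),\tag{0.1}$$
the product of a lattice algebra and an affine algebra. Their Theorem 4.3 gives a modular family of $V^\Gamma$-modules and its $S$-matrix under three assumptions:

- $\Gamma$ is inner;
- $\Gamma$ is non-exceptional, meaning that up to the centre each element has a logarithm fixed by its centralizer;
- the centre acts on the labels without fixed points.

The general theory has since been completed. The algebra $V^\Gamma$ is strongly rational, by [M2], [CM] for solvable $\Gamma$ and by the recent theorem of Riesen [R], combined with [Mc], for all $\Gamma$. Dong, Ren and Xu [DRX1], [DRX2] classified its irreducible modules. They also expressed its $S$-matrix through matrices $S^{a,b}$, one for each commuting pair $a,b\in\Gamma$. These matrices exist by [DLM], but the general theory does not give their values.

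The values are known in special families. For affine algebras, besides [KT], these include involutions [BFS] and diagram automorphisms [DLin]. The fusion rules of the Klein four-group orbifold of $V_k(sl_2)$ are in [IJ]. For lattices, Bakalov, Elsinger, Kac and Todorov [BEKT] solved orbifolds by isometries of prime order, and [GK] computed twining characters of commuting pairs. Permutation orbifolds are treated in [B]. The twisted Verlinde formulae of [JS] take the $S^{a,b}$ as input.

Here we compute $S^{a,b}$, including its phase, for **every** commuting pair of finite order automorphisms of (0.1) (Theorems 3.1 and 3.2). The modular data of all finite orbifolds of (0.1) follow (Theorem 4.1). To our knowledge this generality is new for each factor of (0.1) separately.

In the affine case the answer is a Weyl group sum with a quadratic phase. It rests on the twining character formula of Fuchs, Ray, Schellekens and Schweigert [FSS], [FRS], who introduced twining characters to resolve fixed points. The two sides of the modular inversion involve different twisted affine algebras. We avoid matching them case by case: since $S^{a,b}$ is known to exist, one Fourier coefficient determines each entry.

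In the lattice case the characters can be linearly dependent, or even zero, so they do not determine $S^{a,b}$. We use the one-point functions of the charged fields instead. Their inversion produces a Gauss sum built from the Cayley transforms of $a$ and $b$.

Section 5 contains examples. Among them is the splitting of the $SU(2)$ fixed points at all even levels, which [KT] carried out at level 2.

## 1. Chiral algebras and twisted trace functions

### 1A. The algebras and their automorphisms

We write $\mathbf e(x)=e^{2\pi ix}$ and $q=\mathbf e(\tau)$. In (0.1), $L$ is an even positive definite lattice and $\mathfrak g=\oplus\mathfrak g^j$ is a complex semisimple Lie algebra; either may be zero. The algebra $V_k(\mathfrak g)$ is the product of the simple affine vertex algebras of levels $k_j\in\mathbb Z_{>0}$. The form $(\cdot|\cdot)$ on $\mathfrak g^j$ is $k_j$ times the normalized invariant form. As in [KT, Sect. 4A], an odd lattice is to be replaced by its even sublattice.

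Simply laced factors of level 1 are lattice algebras, and we include them in $V_L$. All simple ideals of the weight one Lie algebra of $V_L$ are of this kind. An automorphism of $V$ therefore preserves $\mathfrak g$, hence $V_k(\mathfrak g)$ and its commutant $V_L$. Thus
$$\operatorname{Aut}V=\operatorname{Aut}V_L\times\operatorname{Aut}(\mathfrak g,(\cdot|\cdot)).$$
Irreducible twisted modules and their trace functions factor accordingly, so the two factors can be treated separately.

### 1B. Modular covariance

In an *$a$-twisted* module, a vector $v$ with $av=\mathbf e(r)v$ has modes $v_n$ with $n\in r+\mathbb Z$. Such a module is called $a^{-1}$-twisted in [DLM] and [DRX2].

Let $a,b$ commute and have finite order. Denote by $\mathcal M(a,b)$ the finite set of classes of irreducible $a$-twisted modules $M$ that admit an operator $\varphi_M(b)$ with
$$\varphi_M(b)Y(v,x)\varphi_M(b)^{-1}=Y(bv,x).$$
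This operator is unique up to a scalar. For a weight one vector $z$ fixed by $a$ and $b$, put
$$Z_M(v;b,\tau,z)=\operatorname{tr}_M\,o(v)\,\varphi_M(b)\,\mathbf e(z_0)\,q^{L_0-c/24},\tag{1.1}$$
where $o(v)$ is the energy preserving mode of $v$.

By [DLM] (see also [DRX2, Theorem 3.2]), the functions $Z_M(\,\cdot\,;b,\tau,0)$ are linearly independent. Moreover, there is an invertible matrix $S^{a,b}$ such that
$$Z_M(v;b,-1/\tau,0)=\tau^{\Delta}\sum_{N\in\mathcal M(b^{-1},a)}S^{a,b}_{MN}\,Z_N(v;a,\tau,0)\tag{1.2}$$
whenever $v$ has weight $\Delta$ for Zhu's square bracket structure [Z].

We need the following twisted form of Miyamoto's theorem on theta functions [M1].

**Lemma 1.1.** *Let $v$ be primary of weight $\Delta$, with $z_nv=0$ for $n\ge0$. Then, as power series in $z$,*
$$Z_M\Big(v;b,-\frac1\tau,\frac z\tau\Big)=\tau^\Delta\,\mathbf e\Big(\frac{(z|z)}{2\tau}\Big)\sum_NS^{a,b}_{MN}Z_N(v;a,\tau,z).\tag{1.3}$$

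*Proof.* Put $\Phi(u,t)=Z_M(u;b,\tau,tz)$. Zhu's recursion reads
$$\Phi(z[-1]u,t)=\frac1{2\pi i}\partial_t\Phi(u,t)+\sum_{j\ge1}E_{2j}(\tau)\,\Phi(z[2j-1]u,t).$$
Its usual proof moves modes of $z$ around the trace. It applies here because these modes commute with $\varphi_M(b)$ and $z_0$. In this normalization $E_2(-1/\tau)=\tau^2E_2(\tau)-\tau/2\pi i$.

For $v_s=\exp(2\pi is\,z[-1])v$ the recursion becomes
$$(\partial_s-\partial_t)\Phi(v_s,t)=-4\pi^2s(z|z)E_2\,\Phi(v_s,t).$$
Hence $\Phi(v_s,0)=\exp(-2\pi^2s^2(z|z)E_2)\,\Phi(v,s)$. Now apply (1.2) to each coefficient of $v_{s/\tau}$ and use the law for $E_2$. $\square$

In our applications both sides of (1.3) are entire in $z$, since the eigenvalues of $z_0$ at energy $n$ are $O(\sqrt n)$.

## 2. Twisted modules and their traces

### 2A. Denominators and theta series

Fix a commuting pair $a,b$ of finite order. We attach to it a quadratic space $E$ and an abelian Lie algebra $\mathfrak t$ acting on $E$.

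*Affine case.* Here $E=\mathfrak g$, and $\mathfrak t$ is a Cartan subalgebra of the reductive algebra $\mathfrak g^{a,b}$ of common fixed vectors. Its real form $\mathfrak t_{\mathbb R}$ consists of the elements with real eigenvalues on $\mathfrak g$.

*Lattice case.* A finite abelian group of automorphisms of a reductive Lie algebra preserves a Cartan subalgebra [BM]. After a conjugation in $\operatorname{Aut}V_L$ we may thus assume that $a$ and $b$ preserve $\mathfrak h=\mathbb C\otimes L$. We take $E=\mathfrak h$ and $\mathfrak t=\mathfrak h^{a,b}$, acting by zero, with $\mathfrak t_{\mathbb R}=\mathfrak t\cap\mathbb RL$.

In both cases put $l=\dim\mathfrak t$; it may be zero. Choose a joint eigenbasis of $E$. Each basis vector has a triple $(r,s,\alpha)$, where
$$a=\mathbf e(r),\qquad b=\mathbf e(-s),\qquad 0\le r,s<1,\tag{2.1}$$
and $\alpha\in\mathfrak t_{\mathbb R}^*$ is its weight. Fix $x_0\in\mathfrak t_{\mathbb R}$ on which no nonzero weight vanishes, and write $\alpha>0$ if $\alpha(x_0)>0$. We use the same $\mathfrak t$ and $x_0$ for the pair $(b^{-1},a)$, whose triples are $(s,-r\bmod1,\alpha)$.

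With sums and products taken over the basis, and $B_2(r)=r^2-r+\frac16$, define $\rho_a=\sum_{\alpha>0}(\frac12-r)\alpha$ and
$$D_{a,b}(\tau,z)=q^{\frac14\sum B_2(r)}\,\mathbf e(\rho_a(z))\prod_{r=0,\ \alpha>0}\big(1-\mathbf e(s-\alpha(z))\big)\prod_{(r,s,\alpha)}\prod_{m\ge1}\big(1-\mathbf e(\alpha(z)-s)q^{m-r}\big).\tag{2.2}$$

Let $\kappa(z,z)=\sum_{\alpha>0}\alpha(z)^2$ and $K=(\cdot|\cdot)+\kappa$. In the lattice case $\kappa=0$. In the affine case $\kappa$ is half the Killing form, and we regard $\kappa$ and $K$ as forms on all of $\mathfrak g$.

Suppose a function $f$ on $\mathfrak t_{\mathbb R}$ is periodic under a lattice $P$ of rank $l$ and is supported on finitely many cosets of $P$. Its theta series is
$$\Theta_f(\tau,z)=\sum_yf(y)\,q^{K(y,y)/2}\,\mathbf e(K(y,z)).\tag{2.3}$$

### 2B. Affine algebras

The centralizer $\mathfrak h_a$ of $\mathfrak t$ in $\mathfrak g^a$ is a $b$-stable Cartan subalgebra of $\mathfrak g^a$, and $\mathfrak h_a^b=\mathfrak t$ (cf. [K, Lemma 8.1]). We identify $\mathfrak t^*$ with the $b$-invariant part of $\mathfrak h_a^*$.

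The modes of the $a$-twisted currents give one affine Kac–Moody algebra for each $a$-orbit of simple ideals [K, Chap. 8]. On each such orbit the forms $(\cdot|\cdot)$, $\kappa$ and $K$ are proportional. We use the same symbols for the dual forms.

A mode $y_n$ of weight $\alpha\in\mathfrak h_a^*\setminus0$ is a real root vector. We view its root as the affine function $\alpha+n$ on $\mathfrak h_{a,\mathbb R}$. The Weyl group $W$ is generated by the reflections in the zero sets of these functions. The *fundamental alcove* is the one containing small positive multiples of $x_0$. Its walls give the simple roots $\hat\alpha_i=\alpha_i+n_i$, which $b$ permutes.

The irreducible $a$-twisted modules are the integrable highest weight modules $M_\lambda$ ([Li]; see [BDM] for permuted factors). They are labelled by the $\lambda\in\mathfrak h_a^*$ with
$$m_i:=\frac{2((\lambda|\alpha_i)+n_i)}{(\alpha_i|\alpha_i)}\in\mathbb Z_{\ge0}\quad\text{for all }i.\tag{2.4}$$
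We show in Appendix A that
$$2(\kappa(\rho_a,\alpha_i)+n_i)=\kappa(\alpha_i,\alpha_i).\tag{2.5}$$
Define $p_\lambda$ by $K(p_\lambda,\cdot)=\lambda+\rho_a$. Then (2.4) and (2.5) give
$$2\hat\alpha_i(p_\lambda)/K(\alpha_i,\alpha_i)=m_i+1,\tag{2.6}$$
so $p_\lambda$ lies in the open fundamental alcove.

The module $M_\lambda$ belongs to $\mathcal M(a,b)$ exactly when $p_\lambda\in\mathfrak t_{\mathbb R}$. In that case *we normalize $\varphi(b)$ to fix the highest weight vector.*

The centralizer $W^b$ of $b$ in $W$ is a Coxeter group. Its generators are the longest elements attached to those $b$-orbits of simple roots which are of finite type [FRS, Proposition 3.3, Corollary 3.4]. Let $\operatorname{sgn}$ be its sign character.

The $b$-invariant part $Q^b$ of the affine root lattice has the basis $\sum_{i\in O}\hat\alpha_i$, where $O$ runs over all $b$-orbits. Define a character $\psi$ of $Q^b$ by sending this basis vector to the eigenvalue of $b^{|O|}$ on the Chevalley generator $f_i$, $i\in O$.

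Let $\Lambda$ be the affine highest weight of $M_\lambda$ and $\hat\rho$ the affine Weyl vector. For $w\in W^b$ set
$$\beta_w=\Lambda+\hat\rho-w(\Lambda+\hat\rho)\in Q^b,\qquad f_\lambda(wp_\lambda)=\operatorname{sgn}(w)\,\psi(\beta_w),\tag{2.7}$$
and let $f_\lambda$ vanish off the orbit $W^bp_\lambda$.

Let $n$ be the order of $b$, and let $P$ be $2n$ times the lattice of $b$-invariant translations in $W$. It has rank $l$ and finite index in $W^b$. A $b$-invariant translation $t$ satisfies $(t-1)^3=0$ on $\mathbb Z(\Lambda+\hat\rho)+Q^b$. So $t^{2n}-1$ maps this group into $nQ^b$, where $\psi=1$. Hence every $f_\lambda$ is $P$-periodic. Any other rank $l$ lattice of translations in $W^b$ with this property may be used in place of $P$.

**Proposition 2.1.** *Let $h_\lambda$ be the lowest energy of $M_\lambda$. Then*
$$Z_{M_\lambda}(\mathbf 1;b,\tau,z)\,D_{a,b}(\tau,z)=q^{\delta_\lambda}\,\Theta_{f_\lambda}(\tau,z),\tag{2.8}$$
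*where $\delta_\lambda=h_\lambda-\frac c{24}+\frac14\sum B_2(r)-\frac12K(p_\lambda,p_\lambda)$.*

*Proof.* Rescale the $f_i$ so that $bf_i=c_if_{bi}$ with $c_i$ constant on orbits. Let $\omega$ be the diagram automorphism $f_i\mapsto f_{bi}$. On the weight space of $\Lambda-\beta$, for $\beta\in Q^b$, we then have $\varphi(b)=\psi(\beta)\omega$. The other weight spaces do not contribute to the trace.

By [FRS, Theorem 3.1] and the Weyl–Kac formula, the $\omega$-twining character of $M_\lambda$ equals that of the Verma module times $\sum_{w\in W^b}\operatorname{sgn}(w)e^{-\beta_w}$. Insert $\psi$ and specialize $e^{-\hat\alpha_i}$ to $q^{n_i}\mathbf e(-\alpha_i(z))$. By the PBW theorem, the Verma trace becomes $q^{h_\lambda-c/24}\mathbf e(\lambda(z))$ divided by the products in (2.2).

It remains to identify the exponents. By (2.6), a simple reflection which subtracts $m\hat\alpha_i$ from a weight in $W(\Lambda+\hat\rho)$ reflects the corresponding point $p$ in the wall $\hat\alpha_i=0$. It raises $\frac12K(p,p)$ by $mn_i$. Thus $e^{-\beta_w}$ specializes to
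$$q^{(K(wp_\lambda,wp_\lambda)-K(p_\lambda,p_\lambda))/2}\,\mathbf e(K(wp_\lambda-p_\lambda,z)),$$
which gives (2.8). $\square$

### 2C. Lattice algebras

In this subsection $\alpha,\beta$ denote vectors of $L$. Let $\varepsilon$ be the cocycle defining $V_L$, so that $\varepsilon(\alpha,\beta)/\varepsilon(\beta,\alpha)=(-1)^{(\alpha|\beta)}$. Write $ae^\alpha=\eta_a(\alpha)e^{a\alpha}$.

Let $\pi_a$ be the orthogonal projection onto $\mathfrak h^a$. Define the skew operator
$$C_a=\frac{1+a}{1-a}\ \text{ on }(\mathfrak h^a)^\perp,\qquad C_a=0\ \text{ on }\mathfrak h^a.$$
For $0<r\le1$ put $\Psi(r)=\sum_{m\ge0}\big(\frac1{m+1}-\frac1{m+r}\big)$, and extend $\Psi$ with period 1. We also write $\Psi$ for the operator equal to $\Psi(r)$ on the $\mathbf e(r)$-eigenspace of $a$.

We recall the twisted modules from [Le], [DL], [BK], in a normalization suited to our purpose. An irreducible $a$-twisted module has the form $F\otimes\Omega$. Here $F$ is the twisted Fock space, and $\Omega=\oplus_p\Omega_p$ is graded by *momenta* $p\in\mathfrak h^a\cap\mathbb RL$. On $\Omega_p$ the operator $L_0-c/24$ equals $\frac12|p|^2-\frac14\sum B_2(r)$. The charged fields are
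$$Y(e^\alpha,x)=e^{(\Psi\alpha|\alpha)/2}\exp\Big(\sum_{n>0}\frac{\alpha_{-n}}nx^n\Big)\exp\Big(-\sum_{n>0}\frac{\alpha_n}nx^{-n}\Big)\,U_\alpha\,x^{\alpha_0+(|\pi_a\alpha|^2-|\alpha|^2)/2}.\tag{2.9}$$
The operators $U_\alpha:\Omega_p\to\Omega_{p+\pi_a\alpha}$ satisfy
$$U_\alpha U_\beta=\varepsilon(\alpha,\beta)\,\mathbf e\big(-\tfrac14(C_a\alpha|\beta)\big)\,U_{\alpha+\beta},\tag{2.10}$$
$$\eta_a(\alpha)U_{a\alpha}=\mathbf e\big(-(\alpha|p)-\tfrac12|\pi_a\alpha|^2\big)\,U_\alpha\quad\text{on }\Omega_p.\tag{2.11}$$

To check (2.10), take the leading term of the operator product of two fields (2.9). Use $\Psi(-r)-\Psi(r)=\pi\cot\pi r$ and
$$\sum_{0<n\in r+\mathbb Z}u^n/n=-\log(1-u)-\Psi(r)+o(1)\qquad(u\uparrow1).$$
Equation (2.11) is the condition $Y(av,x)=Y(v,e^{-2\pi i}x)$.

Conversely, every irreducible graded solution of (2.10) and (2.11) defines a module. The cited papers treat standard lifts of isometries. A general $a$ is conjugate to such a lift times $\mathbf e(v_0)$ with $v\in\mathfrak h^a$, and this factor only shifts the momenta.

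We record three consequences of these relations.

- (i) The momenta of an irreducible module form one coset of $\pi_aL$.
- (ii) Each $\Omega_p$ is an irreducible projective representation of $L\cap\ker\pi_a$. Since $\Omega$ is induced from it, this representation and $p$ determine the module.
- (iii) The finite index sublattice $(1-a)L$ of $L\cap\ker\pi_a$ acts on $\Omega_p$ by scalars which depend on $p$ but not on the module. In particular $\dim\Omega_p<\infty$.

For $M\in\mathcal M(a,b)$, the operator $\varphi_M(b)$ acts on $F$ through $b$. On $\Omega$ it is determined, up to a scalar, by
$$\varphi_M(b)\Omega_p=\Omega_{bp},\qquad\varphi_M(b)U_\alpha\varphi_M(b)^{-1}=\eta_b(\alpha)U_{b\alpha}.\tag{2.12}$$
We allow any choice of this scalar.

Let $\alpha\in L$ be orthogonal to $\mathfrak t$. Let $p_\alpha\in\mathfrak h^a\cap\mathfrak t^\perp$ be the solution of $(1-b)p_\alpha=\pi_a\alpha$, and put
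$$f_{M,\alpha}(y)=\operatorname{tr}\big(U_\alpha\varphi_M(b)\mid\Omega_{y+p_\alpha}\big),\qquad y\in\mathfrak t_{\mathbb R}.$$
The lattice $P=\{\gamma\in L\cap\mathfrak t:\eta_b(\gamma)=1\}$ has rank $l$. For $\gamma\in P$, the operator $U_\gamma$ commutes with $U_\alpha\varphi_M(b)$ by (2.10) and (2.12). So $f_{M,\alpha}$ is $P$-periodic.

For $(r,s)\ne(0,0)$ in $(\mathbb Q/\mathbb Z)^2$ define
$$\ell_{r,s}(\tau)=\lim_{R\to\infty}\Big(\log R+\gamma_E-\frac i2\sum_{n\in r+\mathbb Z,\ |n|<R}\frac{\cot\pi(n\tau+s)}n\Big).\tag{2.13}$$
Here $\gamma_E$ is Euler's constant, and a term with $n=0$ is read as $-\pi\tau/\sin^2\pi s$.

Let $\alpha^{r,s}$ be the component of $\alpha$ in the eigenspace (2.1), and put $w_{r,s}=(\alpha^{r,s}|\alpha)$. Then $w_{r,s}=w_{-r,-s}$, $w_{0,0}=0$ and $\sum w_{r,s}=|\alpha|^2$. Summing over distinct pairs $(r,s)$, set
$$G_{a,b}(\alpha,\tau)=\exp\Big(\tfrac12\sum w_{r,s}\,\ell_{r,s}(\tau)\Big).$$

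**Proposition 2.2.** *For $\alpha\in L\cap\mathfrak t^\perp$ and $z\in\mathfrak t$,*
$$Z_M(e^\alpha;b,\tau,z)\,D_{a,b}(\tau,z)=G_{a,b}(\alpha,\tau)\,\Theta_{f_{M,\alpha}}(\tau,z).\tag{2.14}$$

*Proof.* Inside the trace we may replace $o(e^\alpha)$ by $Y(e^\alpha,1)$. The trace then factors over $\Omega$ and $F$.

On $\Omega$ only the momenta with $bp+\pi_a\alpha=p$ contribute. They give $q^{|p_\alpha|^2/2}\Theta_{f_{M,\alpha}}$, where $|p_\alpha|^2=\sum_sw_{0,s}/(4\sin^2\pi s)$.

For a single oscillator,
$$\operatorname{tr}\,e^{uA^\dagger}e^{vA}t^{A^\dagger A}=(1-t)^{-1}\exp\big(uvt/(1-t)\big).$$
So $F$, together with the factor $q^{-\frac14\sum B_2(r)}$, contributes $D_{a,b}^{-1}$ times an exponential. Including the constant in (2.9), the logarithm of the factor multiplying $\Theta_{f_{M,\alpha}}/D_{a,b}$ is
$$\sum w_{r,s}\Big(\frac{\Psi(r)}2+\delta_{r,0}\frac{\pi i\tau}{4\sin^2\pi s}-\sum_{0<n\in-r+\mathbb Z}\frac1n\,\frac{\mathbf e(n\tau-s)}{1-\mathbf e(n\tau-s)}\Big).$$
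Symmetrize under $(r,s)\mapsto(-r,-s)$ and use
$$\frac{\mathbf e(x)}{1-\mathbf e(x)}=-\frac12+\frac i2\cot\pi x,\qquad\sum_{n\in r+\mathbb Z,\ 0<n<R}\frac1n=\log R+\gamma_E-\Psi(r)+o(1).$$
The result is $\frac12\sum w_{r,s}\ell_{r,s}$. $\square$

## 3. Modular transformations

### 3A. Inversion of the factors

In terms of the triples of Sect. 2A, define
$$d(a,b)=\mathbf e\Big(-\sum_{\alpha>0}(r-\tfrac12)(s-\tfrac12)-\frac12\sum_{\alpha=0,\ rs\ne0}(r-\tfrac12)(s-\tfrac12)\Big)\left(\frac{\prod_{\alpha=0,\ s=0,\ r\ne0}2\sin\pi r}{\prod_{\alpha=0,\ r=0,\ s\ne0}2\sin\pi s}\right)^{1/2}.\tag{3.1}$$

**Lemma 3.1.** *In both cases,*
$$D_{a,b}\Big(-\frac1\tau,\frac z\tau\Big)=d(a,b)\,(-i\tau)^{l/2}\,\mathbf e\Big(\frac{\kappa(z,z)}{2\tau}\Big)D_{b^{-1},a}(\tau,z).\tag{3.2}$$

*Proof.* The function
$$\vartheta(\tau,u)=q^{1/12}\mathbf e(u/2)\prod_{m\ge1}(1-\mathbf e(u)q^m)(1-\mathbf e(-u)q^{m-1})$$
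is the odd Jacobi theta function divided by Dedekind's $\eta$. It satisfies $\vartheta(-1/\tau,u/\tau)=-i\,\mathbf e(u^2/2\tau)\vartheta(\tau,u)$. Put
$$g_{r,s}(\tau,u)=\mathbf e(\tfrac s2-ru)\,q^{r^2/2}\,\vartheta(\tau,u-s-r\tau),$$
which has period 1 in $s$. Substitution gives
$$g_{r,s}(-1/\tau,u/\tau)=\mathbf e\big(-(r-\tfrac12)(s-\tfrac12)\big)\,\mathbf e(u^2/2\tau)\,g_{s,-r}(\tau,u).$$

The form on $E$ pairs $(r,s,\alpha)$ with $(-r,-s,-\alpha)$. A pair with $\alpha>0$ contributes $g_{r,s}(\tau,\alpha(z))$ to (2.2).

A pair with $\alpha=0$ and $(r,s)\ne(0,0)$ contributes $g_{r,s}(\tau,0)$, divided by $1-\mathbf e(s)$ if $r=0$. We have $1-\mathbf e(\pm s)=\mathbf e(\pm(\frac s2-\frac14))\,2\sin\pi s$. The multiplier of the pair is therefore $\mathbf e(-(r-\frac12)(s-\frac12))$ if $rs\neq0$, $2\sin\pi r$ if $s=0$, and $(2\sin\pi s)^{-1}$ if $r=0$.

If $\alpha=0$ and $(r,s)$ has order two, a single basis vector contributes the square root of this function that is positive for imaginary $\tau$. Its multiplier is the positive square root.

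Finally, each of the $l$ triples $(0,0,0)$ contributes $\eta(\tau)$, with multiplier $(-i\tau)^{1/2}$. $\square$

**Lemma 3.2.** *In the lattice case, for $\alpha\in L\cap\mathfrak t^\perp$,*
$$G_{a,b}(\alpha,-1/\tau)=\tau^{|\alpha|^2/2}\,\zeta(\alpha)\,G_{b^{-1},a}(\alpha,\tau),\qquad\zeta(\alpha):=\mathbf e\Big(\frac{(C_a\alpha|C_b\alpha)-|\alpha|^2}8\Big).\tag{3.3}$$

*Proof.* With the convention $\cot0=0$, Appendix B gives
$$\ell_{r,s}(-1/\tau)=\ell_{s,-r}(\tau)+\log(-i\tau)-\tfrac{\pi i}2\cot\pi r\cot\pi s.$$
The eigenvalues of $C_a$ and $C_b$ are $i\cot\pi r$ and $-i\cot\pi s$. Hence $(C_a\alpha|C_b\alpha)=-\sum w_{r,s}\cot\pi r\cot\pi s$. Multiply the displayed identity by $w_{r,s}/2$, sum, and exponentiate. $\square$

Let $\operatorname{vol}P$ be the covolume of $P$ for the form $K$, equal to 1 if $l=0$, and let $P^*$ be the dual lattice. Poisson summation gives
$$\Theta_f\Big(-\frac1\tau,\frac z\tau\Big)=(-i\tau)^{l/2}\,\mathbf e\Big(\frac{K(z,z)}{2\tau}\Big)\Theta_{\hat f}(\tau,z),\tag{3.4}$$
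where $\hat f$ vanishes off $P^*$ and
$$\hat f(\xi)=\frac1{\operatorname{vol}P}\sum_{y\bmod P}f(y)\,\mathbf e(-K(y,\xi))\qquad(\xi\in P^*).$$

### 3B. The $S$-matrix of a commuting pair

**Theorem 3.1.** *Let $a,b$ be commuting finite order automorphisms of $V_k(\mathfrak g)$. For $M_\lambda\in\mathcal M(a,b)$ and $M_\mu\in\mathcal M(b^{-1},a)$,*
$$S^{a,b}_{\lambda\mu}=\frac1{d(a,b)\operatorname{vol}P}\sum_{w\in P\backslash W^b}\operatorname{sgn}(w)\,\psi(\beta_w)\,\mathbf e\big(-K(wp_\lambda,p_\mu)\big),\tag{3.5}$$
*where $K(p_\lambda,\cdot)=\lambda+\rho_a$ and $K(p_\mu,\cdot)=\mu+\rho_{b^{-1}}$.*

**Theorem 3.2.** *Let $a,b$ be commuting finite order automorphisms of $V_L$, chosen as in Sect. 2A to preserve $\mathfrak h$. Let $M\in\mathcal M(a,b)$ and $N\in\mathcal M(b^{-1},a)$. Choose any momentum $p'$ of $N$, and let $X$ be a set of representatives of*
$$\{\alpha\in L:\pi_b\alpha=(1-a)p'\}\ \bmod\ (1-b)L.$$
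*Then $X$ is finite and nonempty, and*
$$S^{a,b}_{MN}=\frac1{d(a,b)\,|X|\operatorname{vol}P}\sum_{\alpha\in X}\sum_p\zeta(\alpha)\,\mathbf e(-(p|p'))\,\operatorname{tr}_{\Omega_p(M)}\big(U_\alpha\varphi_M(b)\big)\,\operatorname{tr}_{\Omega_{p'}(N)}\big((U_\alpha\varphi_N(a))^{-1}\big).\tag{3.6}$$
*The inner sum is over the momenta $p$ of $M$ with $(1-b)p=\pi_a\alpha$, taken modulo $P$.*

*Proof of Theorem 3.1.* Evaluate (2.8) at $(-1/\tau,z/\tau)$. Apply (1.3) and (3.2) on the left and (3.4) on the right. The factors $(-i\tau)^{l/2}$ and the Gaussians in $z$ cancel, leaving
$$d(a,b)\sum_\mu S^{a,b}_{\lambda\mu}\,q^{\delta_\mu}\,\Theta_{f_\mu}(\tau,z)=\mathbf e(-\delta_\lambda/\tau)\,\Theta_{\hat f_\lambda}(\tau,z).$$

For real $z$ both sides are absolutely convergent sums of exponentials, so we may compare coefficients. The points $p_\mu$ are distinct and lie in one open alcove of the $b^{-1}$-twisted algebra. Hence $f_{\mu'}(p_\mu)$ is 1 for $\mu'=\mu$ and 0 otherwise. The coefficient of $\mathbf e(K(p_\mu,z))$ gives
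$$d(a,b)\,S^{a,b}_{\lambda\mu}\,\mathbf e(\delta_\mu\tau+\delta_\lambda/\tau)=\hat f_\lambda(p_\mu).$$

The right side does not depend on $\tau$. So whenever $S^{a,b}_{\lambda\mu}\ne0$ we have $\delta_\lambda=\delta_\mu=0$ and $p_\mu\in P^*$. Since $S^{a,b}$ is invertible, every row and every column has a nonzero entry. Thus all the $\delta$'s vanish, all the $p_\mu$ lie in $P^*$, and (3.5) follows. $\square$

For $b=1$ the vanishing of $\delta_\lambda$ recovers the known lowest energy of every twisted module (cf. [K, Chap. 12]):
$$h_\lambda-\frac c{24}=\frac12K(p_\lambda,p_\lambda)-\frac14\sum B_2(r).\tag{3.7}$$

*Proof of Theorem 3.2.* Since $N$ is $a$-stable, $ap'$ is also a momentum of $N$. By (i), the equation $\pi_b\alpha=(1-a)p'$ has a solution $\alpha^0\in L$. The solutions form a coset of $L\cap\ker\pi_b$, so $X$ is finite and nonempty. They are all orthogonal to $\mathfrak t$.

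For $\alpha\in X$, Lemma 1.1 therefore applies to $v=e^\alpha$. Combining it with (2.14) and (3.2)–(3.4), and cancelling the nonzero factor $G_{b^{-1},a}$, we get
$$d(a,b)\sum_{N'}S^{a,b}_{MN'}\,\Theta_{f_{N',\alpha}}=\zeta(\alpha)\,\Theta_{\hat f_{M,\alpha}}.$$

Let $\xi$ be the projection of $p'$ to $\mathfrak t$. It lies in $P^*$, by (2.11) for $b^{-1}$ applied to vectors of $P$. Let $A_\alpha(N')$ be the restriction of $U_\alpha\varphi_{N'}(a)$ to the space $\Omega_{p'}(N')$, which may be zero. The coefficient of $\mathbf e((\xi|z))$ gives
$$d(a,b)\sum_{N'}S^{a,b}_{MN'}\operatorname{tr}A_\alpha(N')=\zeta(\alpha)\,\hat f_{M,\alpha}(\xi).\tag{3.8}$$

Write $\alpha=\beta+\alpha^0$. By (2.10), $A_\alpha(N')$ equals $U_\beta A_{\alpha^0}(N')$ times a scalar independent of $N'$. By (ii) and (iii), the $U_\beta$ define on the nonzero spaces $\Omega_{p'}(N')$ irreducible projective representations of the finite group $(L\cap\ker\pi_b)/(1-b)L$. These have a common multiplier and are pairwise inequivalent. Schur orthogonality gives
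$$\frac1{|X|}\sum_{\alpha\in X}\operatorname{tr}A_\alpha(N')\,\operatorname{tr}\big(A_\alpha(N)^{-1}\big)=\delta_{NN'}.$$

Multiply (3.8) by $\operatorname{tr}(A_\alpha(N)^{-1})$ and average over $X$. The spaces $\mathfrak h^a\cap\mathfrak t^\perp$ and $\mathfrak h^b\cap\mathfrak t^\perp$ are orthogonal, so $(y|\xi)=(y+p_\alpha|p')$ for $y\in\mathfrak t$. This yields (3.6). $\square$

*Remark 3.1.* For $a=b=1$ we have $d=(-i)^{|\Delta_+|}$ in the affine case, and (3.5) is the Kac–Peterson formula [KP]. Formula (3.6) becomes $|L^*/L|^{-1/2}\mathbf e(-(p|p'))$.

## 4. Orbifolds

### 4A. Irreducible modules

Let $\Gamma$ be any finite group of automorphisms of the algebra (0.1). For $\gamma\in\Gamma$ and an irreducible $a$-twisted module $M$, let $\gamma M$ be the same space with the fields $Y(\gamma^{-1}v,x)$. It is $\gamma a\gamma^{-1}$-twisted.

The stabilizer $\Gamma_M$ of the class of $M$ acts projectively on $M$ by operators $\varphi_M(b)$. We choose them so that the multiplier takes values in the roots of unity, $\varphi_M(1)=1$, and $\varphi_M(a^{-1})=\mathbf e(L_0-h_M)$. Here $h_M$ is the lowest energy, given by Sect. 2C and (3.7). We transport these operators to $\gamma M$ by $\varphi_{\gamma M}(b)=\varphi_M(\gamma^{-1}b\gamma)$.

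Finding them is a finite linear problem. On the lattice factor one solves (2.12). On the affine factor one solves $\varphi y\varphi^{-1}=by$, for $y\in\mathfrak g^a$, on the finite dimensional irreducible $\mathfrak g^a$-module of highest weight $\lambda$.

Let $\sigma$ run over the irreducible projective characters of $\Gamma_M$ with the multiplier of $\varphi_M$. The multiplicity space $M_\sigma$ of $\sigma$ in $M$ is a $V^\Gamma$-module.

### 4B. Modular matrices and fusion rules

For each commuting pair, write $\varphi_M(b)$ as a tensor product whose affine factor is normalized as in Sect. 2B. The remaining scalar goes into the lattice factor, where any normalization is allowed. If $L=0$, formula (3.6) is just the ratio of two such scalars.

**Theorem 4.1.** *Let $V$ be as in (0.1) and let $\Gamma\subset\operatorname{Aut}V$ be finite.*

*(a) The $M_\sigma$, with one $M$ from each $\Gamma$-orbit, form a complete list of inequivalent irreducible $V^\Gamma$-modules.*

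*(b) If $M$ is $a$-twisted and $N$ is $a'$-twisted, then*
$$S_{M_\sigma,N_{\sigma'}}=\frac1{|\Gamma_M|}\sum_\gamma\overline{\sigma(b)}\;\sigma'(\gamma^{-1}a\gamma)\;S^{a,b}_{M,\gamma N},\qquad b=\gamma a'^{-1}\gamma^{-1}.\tag{4.1}$$
*The sum is over representatives of the cosets $\gamma\Gamma_N$ with $b\in\Gamma_M$ and $\gamma^{-1}a\gamma\in\Gamma_N$. The number $S^{a,b}_{M,\gamma N}$ is the product of the finite sums (3.5) and (3.6).*

*(c) The matrix $T$ is diagonal, with entries $\mathbf e(h_M-c/24)\,\sigma(a^{-1})/\sigma(1)$.*

*(d) The matrix (4.1) is symmetric and unitary. The fusion multiplicities of $V^\Gamma$ are*
$$N_{xy}^z=\sum_uS_{xu}S_{yu}\overline{S_{zu}}/S_{0u},$$
*where $0$ labels the vacuum module.*

*Proof.* The results of [DRX1], [DRX2] assume that $h_M>0$ for every irreducible twisted module $M\ne V$. This holds here. The modules of Sect. 2 are unitary for the Virasoro algebra, so $h_M\ge0$. If $h_M=0$, there is a vector killed by $L_{-1}$, and it generates a copy of $V$.

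By [DRX2, Theorems 4.1 and 4.2], the $M_\sigma$ are nonzero, irreducible and inequivalent. They exhaust the irreducible modules if $V^\Gamma$ is rational and $C_2$-cofinite. Taking the fixed points of a finite group in a simple vertex operator algebra of CFT type preserves $C_2$-cofiniteness [R, Corollary 7.1]. A $C_2$-cofinite orbifold of a strongly rational algebra is strongly rational [Mc, Corollary 4.23]. This proves (a), and (d) is then the Verlinde theorem for $V^\Gamma$ ([H]; see [DRX2, Proposition 3.3] for unitarity).

For (b) we follow [DRX2, Sect. 5]. For $v\in V^\Gamma$, orthogonality of projective characters gives
$$Z_{M_\sigma}(v)=\frac1{|\Gamma_M|}\sum_{b\in\Gamma_M}\overline{\sigma(b)}\,Z_M(v;b),\qquad Z_{\gamma N}(v;a)=\sum_{\sigma'}\sigma'(\gamma^{-1}a\gamma)\,Z_{N_{\sigma'}}(v).$$
Insert (1.2) into the first identity and then use the second. This gives (4.1). By Sect. 1A and linear independence, $S^{a,b}$ is the tensor product of the matrices in Theorems 3.1 and 3.2.

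Part (c) follows from the choice of $\varphi_M(a^{-1})$. $\square$

*Remark 4.1.* The new content of Theorem 4.1 is the evaluation of the terms of (4.1). The preprint [R] is needed only for completeness in (a) and for (d), and only when $\Gamma$ is not solvable.

*Remark 4.2.* No logarithm of $a$ has been chosen, so the exceptional elements of [KT] need no separate treatment. The fixed points of [KT] come from elements $b\in\Gamma_M$ which commute with $a$ as automorphisms while their lifts to the simply connected group do not commute.

## 5. Examples

### 5A. The Heisenberg subgroup of $SU(n)$

Let $\mathfrak g=sl_n$, and let $\Gamma\cong\mathbb Z_n^2$ be the image in $\operatorname{Aut}\mathfrak g$ of the group generated by the clock and shift matrices. Suppose that $a,b$ generate $\Gamma$. Then $\mathfrak t=0$, and $(r,s)$ runs once over the nonzero elements of $(\frac1n\mathbb Z/\mathbb Z)^2$. Hence $d(a,b)=1$.

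The element $b$ permutes the $n$ simple roots cyclically, so $W^b=1$. The only possible $b$-stable module is the one with $\lambda=0$, which we call $M(a)$. By (2.4) it exists exactly when $n\mid k$, and then $S^{a,b}=1$.

The lowest energy space of $M(a)$ is a line. Requiring $\Gamma$ to fix this line defines a linear action, so $M(a)$ splits into $n^2$ orbifold modules $(a,\sigma)$, $\sigma\in\hat\Gamma$. If $a,a'$ generate $\Gamma$, then (4.1) gives
$$S_{(a,\sigma),(a',\sigma')}=n^{-2}\,\sigma(a')\,\sigma'(a)\tag{5.1}$$
at every level divisible by $n$. For $n=k=2$ this is the matrix (6.40) of [KT], found there from three Ising models.

### 5B. Fixed points of $SU(2)$ orbifolds

Let $\Gamma\subset SO(3)$ be finite, let $k$ be even, and let $a\in\Gamma$ be a half-turn. The centralizer $\Gamma_a$ acts linearly on $M(a)$, fixing its lowest energy line. For a half-turn $b\ne a$ in $\Gamma_a$ we have $S^{a,b}=1$ by Sect. 5A.

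For $b=a$ the simple roots are $\pm\alpha+\frac12$, and $\psi=-1$ on both. Also $d=1$ and $p_0=0$. The orbit $Wp_0$ consists of the points $y$ with $\alpha(y)=j\in\mathbb Z$. At such a point $K(y,y)=(k+2)j^2/2$, and this is also the height of $\beta_w$. Thus
$$f_0(y)=(-1)^{j+(k+2)j^2/2}=(-1)^{jk/2},$$
and (3.5) gives
$$\varsigma_k:=S^{a,a}_{00}=\frac{1+(-1)^{k/2}}{\sqrt{2(k+2)}}.$$
With (4.1), these values determine all entries between split modules, for every $\Gamma$ and every even level.

In the tetrahedral and icosahedral groups there is one class of half-turns, and $\Gamma_a=\{1,a,a_2,a_3\}$. An element of order three permutes $a,a_2,a_3$ cyclically. The four split modules therefore have
$$S_{\sigma\sigma'}=\tfrac14\big(\varsigma_k\,\sigma(a)\sigma'(a)+\sigma(a_2)\sigma'(a_3)+\sigma(a_3)\sigma'(a_2)\big),\qquad T_\sigma=\sigma(a).\tag{5.2}$$

### 5C. Lattice pairs not determined by characters

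Let $L=\mathbb Z\omega$ with $|\omega|^2=2m$, and let $a=b$ be charge conjugation. There are two twisted modules, with $\Omega=\mathbb C$ and $U_\omega=\epsilon=\pm1$, and their characters coincide. Take $\varphi=1$ on $\Omega$. Then $d=1$ and $X=\{0,\omega\}$, so
$$S^{a,a}_{\epsilon\epsilon'}=\tfrac12\big(1+(-i)^m\epsilon\epsilon'\big).$$
This is the twisted block of the $c=1$ orbifolds of [DV³]. For $m=1$, (4.1) gives the diagonal entry $\mathbf e(-\frac18)/\sqrt8$. This is the required value, since that orbifold is the lattice algebra with $|\omega|^2=8$.

Now let $L$ be unimodular of rank $n$. Let $a$ lift $-1$, and let $be^\alpha=(-1)^{(\delta|\alpha)}e^\alpha$ with $\delta\in L\setminus2L$ and $b$ trivial on $\mathfrak h$. The unique $a$-twisted module has $\dim\Omega=2^{n/2}$, and we may take $\varphi(b)=U_\delta^{-1}$. This operator anticommutes with some $U_\alpha$, so the twisted character vanishes identically.

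Theorem 3.2 still applies, with $p'=\delta/2$, $X=\{\delta\}$ and $d=2^{n/2}$. Normalizing $U_\delta\varphi_N(a)=1$ on $\Omega_{p'}$, we find $S^{a,b}=\mathbf e(-|\delta|^2/8)$.

## Appendix A. The twisted Weyl vector

Identity (2.5) is the standard property of the affine Weyl vector. We verify it in our normalization.

Let $((t))=t-\lfloor t\rfloor-\frac12$. For $y\in\mathfrak h_{a,\mathbb R}$ off the walls, put
$$\varrho(y)=-\tfrac12\sum((\alpha(y)+r))\,\alpha.$$
The sum is over an eigenbasis of $\mathfrak g$ for $a$ and $\mathfrak h_a$. Its nonzero terms correspond to the real roots modulo $\mathbb Z$. Since $W$ permutes the real roots, $\varrho(wy)=\bar w\varrho(y)$, where $\bar w$ is the linear part of $w$.

On the fundamental alcove $\varrho$ is affine, with linear part $-\kappa(y,\cdot)$. Its constant term is the limit of $\varrho(\epsilon x_0)$ as $\epsilon\downarrow0$. This limit is $b$-invariant and restricts to $\rho_a$ on $\mathfrak t$. So $\varrho(y)=\rho_a-\kappa(y,\cdot)$ on the alcove.

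Let $y$ be a generic point of the face $\hat\alpha_i=0$. Only the roots $\pm\hat\alpha_i$ vanish at $y$, so $\varrho$ jumps by $-\alpha_i$ on leaving the alcove there. By equivariance,
$$\langle\rho_a-\kappa(y,\cdot),\alpha_i^\vee\rangle=1.$$
Since $\alpha_i(y)=-n_i$, this is (2.5). $\square$

## Appendix B. Inversion of a cotangent series

We use Siegel's contour argument for the $\eta$-function [S]. By analyticity it suffices to take $\tau=iy$ with $y>0$. Let $\Sigma_{r,s}(\tau)$ be the finite sum in (2.13). Integrate
$$H(u)=\frac\pi u\cot\pi(u-s)\cot\pi(\tau u-r)$$
over the rhombus with vertices $\pm R$, $\pm iR/y$. Let $R\to\infty$ in a fixed class modulo 1 different from $\pm r$ and $\pm s$.

The poles $u\in s+\mathbb Z$ contribute $\Sigma_{s,-r}(\tau)$. The poles with $\tau u\in r+\mathbb Z$ contribute $-\Sigma_{r,s}(-1/\tau)$. If $r$ or $s$ is zero, the double pole at $u=0$ supplies exactly the term $n=0$ of the corresponding sum. Otherwise $u=0$ contributes $\pi\cot\pi r\cot\pi s$.

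On the contour the product of the cotangents is bounded. It tends to $-1$ on the sides in the first and third quadrants, and to $+1$ on the other two. Hence $\frac1{2\pi i}\oint H\,du\to-2i\log y$, that is,
$$\Sigma_{s,-r}(\tau)-\Sigma_{r,s}(-1/\tau)+\pi\cot\pi r\cot\pi s\longrightarrow-2i\log y,$$
with the convention $\cot0=0$. Multiplying by $-i/2$ gives the identity used in Lemma 3.2. $\square$
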